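# The flip graph of non-crossing spanning trees has diameter between 35n/22 − o(n) and 13n/8

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal F_n$ be the flip graph of non-crossing spanning trees on $n$ points in convex position. The best known bounds on its diameter are $(11/7-o(1))n$ and $5n/3-3$. We show that neither constant is correct:
$$\left(\tfrac{35}{22}-o(1)\right)n\ \le\ \operatorname{diam}\mathcal F_n\ \le\ \tfrac{13}{8}(n-1).$$
Both proofs start from a known reduction whose gap–edge bijection matches the labelling of tree edges by simple transpositions that Adin and Roichman introduced for maximal chains of non-crossing partitions.

## 1. Introduction

The vertices of $\mathcal F_n$ are the non-crossing straight-line spanning trees on $n$ points in convex position. Two trees are adjacent if one arises from the other by exchanging a single edge. Determining the diameter of $\mathcal F_n$ has been open since the 1990s.

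**Previous results.** Avis and Fukuda [4] proved the upper bound $2n-4$. Hernando, Hurtado, Márquez, Mora and Noy [9] proved the lower bound $\lfloor 3n/2\rfloor-5$. The upper bound was later lowered to $2n-\Omega(\log n)$ [2], to $2n-\Omega(\sqrt n)$ [7], and to $1.96n$ [8].

Bjerkevik, Kleist, Ueckerdt and Vogtenhuber [6] proved
$$14n/9-O(1)\le \operatorname{diam}\mathcal F_n\le 5n/3-3,$$
and showed that $\gamma=\lim_{n\to\infty}\operatorname{diam}\mathcal F_n/n$ exists. With Dorfer [5], they raised the lower bound to $(11/7-o(1))n$. These are the records listed in November 2026 in [3]. They give $1.571\ldots\le\gamma\le1.666\ldots$

**New results.**

**Theorem 1.** For all $n\ge 2$, $\operatorname{diam}\mathcal F_n\le \frac{13}{8}(n-1)$.

**Theorem 2.** $\operatorname{diam}\mathcal F_n\ge\left(\frac{35}{22}-o(1)\right)n$.

Thus $1.590\ldots\le\gamma\le1.625$. We do not determine $\gamma$ exactly. We rule out both previous endpoints and shrink the gap from $2/21$ to $3/88$. Theorem 2 also improves the best known lower bound for the worst point set in general position. It holds as well for every restricted type of flip, such as compatible flips, rotations and slides.

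**Method.** A maximal chain of non-crossing partitions is a non-crossing tree with a suitable order on its edges. Adin and Roichman [1, §3] map such a chain to a permutation by assigning to each edge its own simple transposition $(i,i+1)$. This gives all trees a common set of coordinates, and the relative positions of the labelled edges control distances between chains.

We study the flip graph of the trees themselves. The same labelling appears in [6] as the gap–edge bijection, where it reduces the computation of $\gamma$ to a problem on acyclic sets in digraphs. We use that reduction as a black box. The new ingredients are:

- a description of the minimal cycles of these digraphs (Section 3);
- a covering of each digraph by eight acyclic sets, with every vertex covered three times (Section 4);
- a self-reproducing construction whose acyclic sets have density at most $9/22+o(1)$ (Section 5).

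## 2. From trees to chord diagrams

Cut the polygon open and call its vertices $1,\dots,n$. An edge is then an interval. The *gaps* are the intervals $g_i=[i,i+1]$. For a non-crossing tree $T$, let $e_i$ be the shortest edge containing $g_i$.

This is the labelling of [1]: the gap assigned there to an edge lies in that edge and in no other edge nested inside it. By [6, Lemma 3.1], a non-crossing edge set is a spanning tree if and only if $g_i\mapsto e_i$ is a bijection from the gaps to the edges.

The edge $e_i$ is *near* if it shares exactly one endpoint with $g_i$. Let $T,T'$ be trees with edges $e_i,e_i'$. Their *conflict graph* $H$ has a vertex for each $i$ such that $e_i\neq e_i'$ and both are near. For distinct vertices, $i\to j$ is an arc if

- $e_i$ crosses $e_j'$, or
- $g_j\subseteq e_i\subseteq e_j'$, or
- $g_i\subseteq e_j'\subseteq e_i$.

Write $\operatorname{ac}(H)$ for the largest size of a vertex set inducing an acyclic digraph.

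**Theorem A** ([6, Theorem 2.1]). If $V(H)$ is empty, then $\operatorname{dist}(T,T')\le\frac32(n-1)$. Otherwise put $\theta=2-\operatorname{ac}(H)/|V(H)|$. Then:

1. $\operatorname{dist}(T,T')\le\max\{3/2,\theta\}(n-1)$;
2. $\operatorname{diam}\mathcal F_N\ge\theta N-c$ for all $N$, where $c$ depends only on $T,T'$.

A **diagram** is a finite set of *items*. An item $x$ has three *marked points* on a circle: a *pivot*, also written $x$, a *red tip* $r(x)$, and a *blue tip* $b(x)$. All marked points are distinct. The red chord of $x$ joins $x$ to $r(x)$, and its blue chord joins $x$ to $b(x)$. We require that chords of the same colour do not cross.

For $x\ne y$, write $x\to y$ if the red chord of $x$ crosses the blue chord of $y$. This defines the digraph of the diagram.

We often cut the circle at an unmarked point, so that counterclockwise order becomes left-to-right order and chords become intervals. Non-crossing then gives:

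**(N)** If a red interval contains a pivot $x$ in its interior, it contains the whole red interval of $x$. The same holds for blue.

**Lemma 3.** Every conflict graph is a spanning subgraph of the digraph of a diagram. The digraph of every diagram is a spanning subgraph of a conflict graph.

*Proof.* For a near edge $e$ with gap $g(e)$, obtain $\hat e$ by moving the endpoint shared with $g(e)$ to the midpoint of $g(e)$. Let $e,f$ be near edges, from either tree, with different gaps. We claim that $\hat e,\hat f$ cross (have four distinct interleaved endpoints) exactly when
$$e,f\text{ cross},\quad\text{or}\quad g(f)\subseteq e\subseteq f,\quad\text{or}\quad g(e)\subseteq f\subseteq e.\tag{1}$$

If $e,f$ cross, shortening could remove their overlap only if the overlap were the gap of both. So $\hat e,\hat f$ cross. Suppose $g(f)\subseteq e\subseteq f$, say with $g(f)$ at the left end of $f$. Then $e$ and $f$ have the same left endpoint, and $g(e)$ is at the right end of $e$. Again $\hat e,\hat f$ cross. The third case is symmetric.

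Conversely, let $\hat e=[s,t]$ and $\hat f=[s',t']$ with $s<s'<t<t'$. If $e,f$ do not cross, then $\lfloor s\rfloor=\lfloor s'\rfloor$ or $\lceil t\rceil=\lceil t'\rceil$. These give the second and third cases of (1), respectively. This proves the claim.

Give $i\in V(H)$ the pivot $i+\frac12$, the red interval $\hat e_i$ and the blue interval $\hat e_i'$. Two edges of the same tree never satisfy (1), so intervals of the same colour do not cross. Every arc of $H$ gives a red–blue crossing.

It remains to separate coinciding tips. Move a tip $t$ with pivot $x$ by $\delta/(x-t)$ if it is red, and by $\sqrt2\,\delta/(x-t)$ if it is blue. For small $\delta>0$ this makes all points distinct, keeps all crossings, and creates no crossing within a colour. This proves the first assertion.

For the second, cut the circle and place the marked points in order inside $[1,n]$, for $n$ large. Put pivots at half-integers and tips at integers, at mutual distances at least $3$. Let $T$ consist of the red intervals, each extended by $\frac12$ at its pivot, together with all gaps containing no pivot. Define $T'$ in the same way from the blue intervals.

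Both edge sets are non-crossing. By (N), each extended interval is the shortest edge containing the gap of its pivot, so $T$ and $T'$ are trees. The vertices of their conflict graph are exactly the items, and red–blue crossings are preserved. ∎

## 3. Minimal cycles

An item is *positive* if $r(x),x,b(x)$ are in counterclockwise order, and *negative* otherwise. A diagram is positive if all its items are. A **ring** is an inclusion-minimal set of items that is not acyclic.

**Lemma 4.** The items of a ring can be numbered $x_1,\dots,x_k$ so that their marked points occur, in one of the two directions, in the cyclic order
$$x_1,\ b(x_2),\ r(x_1),\ x_2,\ b(x_3),\ r(x_2),\ \dots,\ x_k,\ b(x_1),\ r(x_k).$$
In particular, all items of a ring have the same sign.

*Proof.* By minimality, a ring induces a directed cycle $x_1\to\dots\to x_k\to x_1$ and no other arcs. Let $X_i$ be the union of the red chord of $x_i$ and the blue chord of $x_{i+1}$. This cross divides the disc into four sectors.

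Take the union of the other crosses and remove the two points $x_i,x_{i+1}$. The resulting set is connected and disjoint from $X_i$, and its closure contains $x_i$ and $x_{i+1}$. It therefore lies in the sector between $x_i$ and $x_{i+1}$. Hence $x_i,b(x_{i+1}),r(x_i),x_{i+1}$ are consecutive among the $3k$ marked points. This holds for every $i$, which gives the stated order. ∎

After cutting the circle, a positive item has one of three types, corresponding to the above, below and crossing pairs of [6]:
$$\mathrm A:\ x<b(x)<r(x),\qquad \mathrm B:\ b(x)<r(x)<x,\qquad \mathrm C:\ r(x)<x<b(x).$$

By Lemma 4, a positive ring with pivots $z_1<\dots<z_k$ satisfies
$$z_t<r(z_{t+1})<b(z_t)<z_{t+1}\qquad(1\le t<k),\tag{2}$$
and has one of the following three forms.

| Form | Remaining two tips | Members not of type C |
|---|---|---|
| I | $z_k<r(z_1)<b(z_k)$ | $z_1$ (type A) |
| II | $r(z_1)<b(z_k)<z_1$ | $z_k$ (type B) |
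| III | $b(z_k)<z_1$ and $z_k<r(z_1)$ | $z_1$ (type A), $z_k$ (type B) |

The members of type A or B are the *anchors* of the ring. From (2) and the table we get:

**(R)** An interval containing all three points of an anchor contains all marked points of the ring, except possibly one tip.

Reflecting the line and exchanging red with blue preserves positivity and rings, and exchanges types A and B. We call this *the symmetry*.

## 4. The upper bound

A *triple* is a 3-element subset of $[8]=\{1,\dots,8\}$. From now on, a *labelling* assigns a triple to each item. It *breaks* a ring if the labels of the ring's members have empty intersection. We will find a labelling that breaks every ring.

### 4.1 The inductive statement

Let $D$ be a positive diagram on the line and $I$ an open interval. An item with pivot in $I$ is:

- *inner* to $I$ if both its tips lie in $I$;
- *red-leaving* if its red tip lies outside $I$;
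- *blue-leaving* if its blue tip lies outside $I$.

The pair $(D,I)$ is a **patch** if all pivots lie in $I$ and no item is both red-leaving and blue-leaving. A labelling of a patch is **good** if it breaks every ring that has an anchor inner to $I$.

For an open interval $J$, let $D[J]$ consist of the items that have their pivot and at least one tip in $J$. Then $(D[J],J)$ is a patch. By (R), a good labelling of it breaks every ring of $D$ that has an anchor inner to $J$.

**Proposition 5.** Let $(D,I)$ be a patch, and let $P,Q$ be triples with $|P\cap Q|\le1$. There is a good labelling in which all red-leaving items have label $P$ and all blue-leaving items have label $Q$.

The induction passes through a second boundary condition.

**Lemma 6.** Suppose Proposition 5 holds for patches with at most $N$ items. Let $(D,I)$ be such a patch with no blue-leaving item, and let $L,R$ be triples with $|L\cap R|=1$. There is a good labelling that gives $L$ to the items whose red tip is left of $I$, and $R$ to those whose red tip is right of $I$. The same holds with red and blue exchanged.

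*Proof.* Call these items *left items* and *right items*. As red chords do not cross, the pivots of left items precede those of right items. Choose an unmarked point $m\in I$ immediately after the last pivot of a left item. If there is no left item, choose $m$ immediately after the left end of $I$. By (N), a red interval containing $m$ would belong to a left item with pivot beyond $m$. So no red interval contains $m$.

The point $m$ splits $I$ into $I^-$ and $I^+$. The red-leaving items of $I^-$ are the left items. Those of $I^+$ are the right items, which have type A and so have their blue tips in $I^+$.

Put $Z=[8]\setminus(L\cup R)$, which is a triple. Apply Proposition 5 to $D[I^-]$ with $(P,Q)=(L,R)$, and to $D[I^+]$ with $(P,Q)=(R,Z)$. All remaining items are left items; give them $L$.

Consider a ring with an anchor inner to $I$. We may assume that none of its anchors is inner to $I^-$ or $I^+$. An item of type A that is inner to $I$ is inner to one of the halves, because its red interval avoids $m$. So our anchor is $z_k$, of type B, with $b(z_k)<m<z_k$. Its label is $Z$.

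If $z_1<m$, choose $t$ with $z_t<m<z_{t+1}$. The red interval of $z_{t+1}$ avoids $m$, so (2) gives $m<r(z_{t+1})<b(z_t)$. Thus $z_t$ has label $L$ or $R$.

If $z_1>m$, form II is impossible, since the red interval of $z_1$ would contain $m$. So $z_1$ is an anchor of type A. It is not inner to $I^+$, so it is a right item and has label $R$.

In both cases the ring is broken. The last assertion follows by the symmetry. ∎

### 4.2 Proof of Proposition 5

We use induction on $|D|$, the empty case being trivial. In Steps 1–4 we assume that some item is not inner to $I$. Step 5 treats the remaining case.

**Step 1: walls and cells.** Call the pivot of a red-leaving item a *red wall*, and the pivot of a blue-leaving item a *blue wall*. These items receive $P$ and $Q$, respectively. By (N):

**(W)** The red interval of an item inner to $I$ contains no red wall, and its blue interval contains no blue wall.

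The walls cut $I$ into open intervals, called *cells*. Let $x$ have its pivot in a cell $K$ and not be inner to $K$. By (W), one of the following holds.

- $x$ has type A. Its red tip is beyond the right wall, which is blue. Its blue tip is in $K$.
- $x$ has type B. Its blue tip is beyond the left wall, which is red. Its red tip is in $K$.
- $x$ has type C. Its red tip is beyond a blue left wall, or its blue tip is beyond a red right wall, or both.

A *run* is a maximal sequence of consecutive walls of one colour. Give each run a parity $h\in\{0,1\}$ as follows. From left to right, keep the parity when passing from a blue run to a red run, and change it when passing from a red run to a blue run.

**Step 2: labels of items that leave their cells.** As $|P\cap Q|\le 1$, we can choose six distinct elements
$$p_1,p_2\in P\setminus Q,\qquad q_1,q_2\in Q\setminus P,\qquad s_0,s_1\in[8]\setminus(P\cup Q).$$
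Define $p_3$ and $q_3$, which may coincide, by
$$[8]\setminus Q=\{p_1,p_2,p_3,s_0,s_1\},\qquad [8]\setminus P=\{q_1,q_2,q_3,s_0,s_1\}.$$

Consider a blue run with $m$ walls and parity $h$. Let $K_0,\dots,K_m$ be the cells bordering these walls, from left to right. Join two of $K_0,\dots,K_{m-1}$ if some red chord has one end in each. This graph is outerplanar, because red chords do not cross. So it has a proper 3-colouring $\kappa$ with values in $\{p_2,p_3,s_{1-h}\}$, and we may take $\kappa(K_0)=p_2$. Put
$$
\begin{aligned}
\sigma(K_i)&=\{s_h,p_1,\kappa(K_i)\} &&(0\le i<m),\\
\tau(K_i)&=\{q_1,q_2,\kappa(K_i)\} &&(0<i<m),\\
\tau(K_m)&=Q.
\end{aligned}
$$
Every $\sigma(K_i)$ is disjoint from $Q$, and
$$\sigma(K_i)\cap\tau(K_j)=\varnothing\quad\text{if } j=m\text{ or }\kappa(K_i)\ne\kappa(K_j).\tag{3}$$

Treat each red run symmetrically. Number its cells $K_0,\dots,K_m$ from right to left, and use the blue chords to define the graph. Take a proper colouring $\kappa'$ with values in $\{q_2,q_3,s_{1-h}\}$ and $\kappa'(K_0)=q_2$. With the same index ranges, put
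$$\sigma'(K_i)=\{s_h,q_1,\kappa'(K_i)\},\qquad \tau'(K_i)=\{p_1,p_2,\kappa'(K_i)\},\qquad\tau'(K_m)=P.$$

An item with exactly one tip outside its cell $K$ is labelled as follows.

| Item | Label |
|---|---|
| type A | $\sigma(K)$ |
| type B | $\sigma'(K)$ |
| type C, red tip outside $K$ | $\tau(K)$ |
| type C, blue tip outside $K$ | $\tau'(K)$ |

Now suppose both tips are outside $K$. Then $K$ lies between a blue run on its left and a red run on its right, and these have the same parity $h$. By (W), the red tip lies in another cell $K^-$ of that blue run, and the blue tip lies in another cell $K^+$ of that red run. Both $\sigma(K^-)$ and $\sigma'(K^+)$ contain $s_h$, so their union has at most five elements. Give the item a triple disjoint from this union.

**Step 3: filling the cells.** Each patch $(D[K],K)$ has fewer items than $D$. We extend the labels from Step 2 to a good labelling of it.

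- If both walls of $K$ are blue, then no item is blue-leaving and $|\tau(K)\cap\sigma(K)|=1$. Apply Lemma 6. The case of two red walls is symmetric.
- If the left wall is red and the right wall is blue, the two runs have opposite parities. The prescribed labels have the form $\{s_h,p_1,p_2\}$ and $\{s_{1-h},q_1,q_2\}$, which are disjoint. Apply the induction hypothesis.
- If the left wall is blue and the right wall is red, the prescribed labels are $Q$ and $P$. Apply the induction hypothesis.
- If $K$ has only one wall, all its leaving items leave in the same colour and have the same label. Apply the induction hypothesis, using any disjoint triple for the other colour.

**Step 4: the labelling is good.** Consider a ring with an anchor inner to $I$. By Step 3, we may assume that none of its anchors is inner to a cell. The construction respects the symmetry, so we may also assume that $z_1$ has type A and is inner to $I$.

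Then $z_1\in K_i$ and $r(z_1)\in K_j$ for cells of a single blue run, with $i<j\le m$. The label of $z_1$ is $\sigma(K_i)$.

All marked points of the ring except $b(z_k)$ lie in $[z_1,r(z_1)]\subset I$. If $b(z_k)\notin I$, then $z_k$ has label $Q$ and the ring is broken. So assume that all members are inner to $I$. By (W), no wall lies in both a red interval and a blue interval of members of the ring.

*Form III.* The interval $[z_1,z_k]$ lies in the red interval of $z_1$ and in the blue interval of $z_k$. Hence $z_k\in K_i$. Since $z_k$ is not inner to $K_i$, the left wall of $K_i$ is red and $z_k$ has label $\sigma'(K_i)$. This is disjoint from $\sigma(K_i)$, as noted in Step 3.

*Form I.* The interval $[z_k,r(z_1)]$ lies in the red interval of $z_1$ and in the blue interval of $z_k$. Hence $z_k\in K_j$. In the same way, (2) shows that $r(z_t)$ lies in the cell of $z_{t-1}$ for every $t\ge2$. So in any cell other than $K_i$ that contains members of the ring, the first such member has type C and has its red tip outside that cell.

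Let $z_t$ be the first member in $K_j$. If $b(z_t)\in K_j$, its label is $\tau(K_j)$. The red chord of $z_1$ joins $K_i$ to $K_j$, so (3) shows that the ring is broken.

Otherwise both tips of $z_t$ are outside $K_j$. Let $K_l$ be the cell containing $r(z_t)$ and $z_{t-1}$, so that $i\le l<j$. The label of $z_t$ is disjoint from $\sigma(K_l)$. There are two cases.

- If $\kappa(K_l)=\kappa(K_i)$, then $\sigma(K_l)=\sigma(K_i)$, and the ring is broken.
- If $\kappa(K_l)\neq\kappa(K_i)$, then $i<l<m$, so $K_l$ has two blue walls. The first member in $K_l$ therefore has label $\tau(K_l)$, and the ring is broken by (3).

**Step 5: all items are inner to $I$.** We must break every ring, and this requirement does not depend on where the circle is cut. Choose an item $x$ and recut the circle so that $r(x)$ is the last marked point. Let $I'$ be an open interval containing all marked points except $r(x)$.

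Steps 1–4 give a good labelling of $(D,I')$. Every ring has an anchor inner to $I'$. Indeed, $x$ has type A, and if it were the only anchor of a ring, that ring would have form I and would contain a tip beyond $r(x)$. So every ring is broken. ∎

### 4.3 Proof of Theorem 1

Given a diagram, apply Proposition 5 to its positive items, with $I$ containing all marked points. Do the same for the mirror image of its negative items. By Lemma 4, the combined labelling breaks every ring.

For each $t\in[8]$, the items whose label contains $t$ therefore form an acyclic set. Every item lies in three of these eight sets. By Lemma 3, every conflict graph satisfies
$$\operatorname{ac}(H)\ge\tfrac38|V(H)|.$$
Theorem A gives $\operatorname{dist}(T,T')\le\frac{13}{8}(n-1)$ for all $T,T'$. ∎

## 5. The lower bound

All diagrams in this section are positive and are read counterclockwise. Call $x,y$ *adjacent*, written $x\sim y$, if their six points have the cyclic order
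$$x,\ r(y),\ b(x),\ y,\ r(x),\ b(y).\tag{4}$$
This relation is symmetric, and it implies $x\to y\to x$.

Give the items positive rational weights. Let $W$ be the total weight, and let $\alpha$ be the largest weight of a set that is independent for $\sim$.

**Lemma 7.** Every nonempty weighted diagram satisfies $\gamma\ge2-\alpha/W$.

*Proof.* Scale the weights to integers. Replace each item of weight $w$ by $w$ copies, with consecutive pivots, and with their red tips and their blue tips each in the reverse order. This gives a diagram with $W$ items. An acyclic set cannot contain copies of two adjacent items, so it has at most $\alpha$ elements. Apply Lemma 3 and Theorem A. ∎

### 5.1 Strands

Two items $x,y$ are:

- *red-parallel* if $r(y)$ immediately follows $x$ and $r(x)$ immediately follows $y$;
- *blue-parallel* if $b(y)$ immediately precedes $x$ and $b(x)$ immediately precedes $y$.

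A **strand of weight $\lambda$** is a sequence of four distinct items $x_1,x_2,x_3,x_4$, each of weight $\lambda$, such that $x_1,x_2$ are blue-parallel, $x_2,x_3$ are red-parallel, and $x_3,x_4$ are blue-parallel. For example, with unit weights, the cyclic word
$$b(x_1)\ x_2\ r(x_3)\ r(x_1)\ b(x_2)\ x_1\ b(x_4)\ x_3\ r(x_2)\ r(x_4)\ b(x_3)\ x_4\tag{5}$$
is a positive diagram consisting of one strand.

**Lemma 8 (refinement).** Let $M\ge5$ be an integer. In any weighted diagram, a strand of weight $\lambda$ can be replaced by new items so that the resulting weighted diagram satisfies
$$W'=W+\left(22-\tfrac{16}{M}\right)\lambda,\qquad \alpha'\le\alpha+\left(9+\tfrac{16}{M}\right)\lambda.$$
The new items contain $M-2$ disjoint strands of weight $\lambda/M$. Strands disjoint from the replaced one remain strands.

*Proof.* **Construction.** The twelve points of the strand form six blocks of consecutive points:
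$$b(x_2)\,x_1,\qquad b(x_1)\,x_2\,r(x_3),\qquad b(x_4)\,x_3\,r(x_2),\qquad b(x_3)\,x_4,\qquad r(x_1),\qquad r(x_4).$$
Introduce the following items:

- $u_{i,j}$ for $1\le i\le4$ and $1\le j\le M$, of weight $2\lambda/M$;
- $c_{i,j},\,f_{i,j},\,g_{i,j},\,d_{i,j+1}$ for $1\le i\le 4$ and $1\le j<M$, of weight $\lambda/M$;
- $v_{i,j}$ for $i\in\{1,4\}$ and $1\le j\le M$, of weight $\lambda/M$.

Their total weight is $(26-16/M)\lambda$. The deleted items have total weight $4\lambda$, which gives the formula for $W'$. Below, symbols referring to undefined items are omitted.

Put $j^*=M+1-j$. Let $\bar\imath$ denote the blue partner of $i$, so that $\bar1=2$, $\bar2=1$, $\bar3=4$, $\bar4=3$. Replace the block containing the pivot $x_i$ by the concatenation, for $j=1,\dots,M$, of the words
$$
\begin{gathered}
b(u_{\bar\imath,j^*})\ \ b(d_{\bar\imath,j^*})\ \ d_{i,j}\ \ r(g_{i,j-1})\ \ u_{i,j}\ \ b(f_{i,j})\ \ c_{i,j}\ \ E_{i,j}\\
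g_{i,j}\ \ r(d_{i,j+1})\ \ r(f_{i,j})\ \ b(g_{i,j})\ \ b(c_{i,j})\ \ f_{i,j}.
\end{gathered}\tag{6}
$$
Here the second line continues the first, and
$$E_{i,j}=\begin{cases} r(c_{5-i,j^*})\ r(u_{5-i,j^*}),& i\in\{2,3\},\\ r(v_{i,j}),& i\in\{1,4\}.\end{cases}$$
For $i\in\{1,4\}$, replace the block $r(x_i)$ by the concatenation, in the order $j=M,\dots,1$, of
$$v_{i,j}\ \ r(c_{i,j})\ \ r(u_{i,j})\ \ b(v_{i,j}).\tag{7}$$

**This is a positive diagram.** The chords with both ends in one block are the following.

- The red chords of $g_{i,j},d_{i,j+1},f_{i,j}$. They are nested, and their six ends are consecutive among the ends of red chords.
- The blue chords of $f_{i,j},c_{i,j},g_{i,j}$. They are nested, and their six ends are consecutive among the ends of blue chords.
- The blue chord of $v_{i,j}$. Its two ends are consecutive among the ends of blue chords.

None of these crosses a chord of its own colour.

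The other new chords form three red families and two blue families. Each family joins two blocks that were already joined in that colour. By (6) and (7), its chords appear in opposite orders in the two blocks. Each block meets at most one family of each colour. So no two chords of the same colour cross.

The points of $u_{i,j}$ lie in the same three blocks as the corresponding points of $x_i$, so $u_{i,j}$ is positive. Positivity of the other new items is read directly from (6) and (7).

For $2\le j\le M-1$, the sequence $f_{2,j},c_{2,j},c_{3,j^*},f_{3,j^*}$ is a strand by (6). These are the $M-2$ new strands. Points outside the six blocks are untouched, so other strands survive.

**Adjacencies.** Comparing (6) and (7) with (4), and using the positivity of each $x_i$ for the order of its three blocks, gives the following.

- **(a)** $c_{i,j}\sim f_{i,j}\sim g_{i,j}\sim d_{i,j+1}$.
- **(b)** Each of $u_{2,j},c_{2,j}$ is adjacent to each of $u_{3,j^*},c_{3,j^*}$.
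- **(c)** Each of $u_{i,j},d_{i,j}$ is adjacent to each of $u_{\bar\imath,j^*},d_{\bar\imath,j^*}$.
- **(d)** For $i\in\{1,4\}$, both $u_{i,j}$ and $c_{i,j}$ are adjacent to $v_{i,j}$.
- **(e)** $u_{2,j}\sim u_{3,k}$ if $j+k\le M+1$, and $u_{i,j}\sim u_{\bar\imath,k}$ if $j+k\ge M+1$.

For example, if $j+k\le M+1$, then $r(u_{3,k})$ follows $u_{2,j}$ within one block, and $r(u_{2,j})$ follows $u_{3,k}$ within another. Positivity places the two blue tips as in (4).

When the six points of two items lie in different blocks or outside the blocks, their cyclic order is inherited from the old diagram. This gives:

- **(f)** Adjacency between items outside the strand is unchanged. If such an item was adjacent to $x_i$, it is adjacent to every $u_{i,j}$. If $x_1\sim x_4$, then $u_{1,j}\sim u_{4,k}$ for all $j,k$.

Finally, $x_1\not\sim x_3$. Indeed, among their six points $b(x_1)$ is followed by $r(x_3)$, contrary to (4). Likewise $x_2\not\sim x_4$.

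**Bounding independent sets.** Let $S$ be independent in the new diagram. Let $S_0$ be its set of old items, and let $w_0$ be the weight of $S_0$. Write $[y]=1$ if $y\in S$, and $[y]=0$ otherwise. Put
$$\rho_{i,j}=\max([u_{i,j}],[c_{i,j}]),\qquad \beta_{i,j}=\max([u_{i,j}],[d_{i,j}]),$$
and, for $j<M$,
$$\xi_{i,j}=\max([u_{i,j}],[u_{i,j+1}]).$$

For $j<M$, (a) gives
$$[c_{i,j}]+[f_{i,j}]+[g_{i,j}]+[d_{i,j+1}]\le1+\max(\rho_{i,j},\beta_{i,j+1}),$$
and the definitions give
$$[u_{i,j}]+[u_{i,j+1}]\le\xi_{i,j}+\min(\rho_{i,j},\beta_{i,j+1}).$$
Add these two inequalities and sum over all $i$ and all $j<M$. Each $u_{i,j}$ is counted twice, except for the eight with $j\in\{1,M\}$, which are counted once. So the weight $w(S)$ of $S$ satisfies
$$\frac M\lambda\bigl(w(S)-w_0\bigr)\le 4(M-1)+8+\sum\xi_{i,j}+\sum\rho_{i,j}+\sum\beta_{i,j}+\sum[v_{i,j}].$$

By (b), (c) and (d), each of the five quantities
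$$\rho_{1,j}+[v_{1,j}],\quad \beta_{1,j}+\beta_{2,j^*},\quad \rho_{2,j}+\rho_{3,j^*},\quad\beta_{3,j}+\beta_{4,j^*},\quad\rho_{4,j}+[v_{4,j}]$$
is at most $1$. Hence
$$w(S)\le w_0+\frac\lambda M\Bigl(9M+4+\sum\xi_{i,j}\Bigr).\tag{8}$$

To bound the last sum, take $2\le t\le M-3$ and put
$$(j_1,j_2,j_3,j_4)=(M+1-t,\ t,\ M-1-t,\ t+2).$$
Then
$$j_1+j_2=(j_2+1)+(j_3+1)=j_3+j_4=M+1.$$
By (e) and (f), whenever $x_i\sim x_l$, each of $u_{i,j_i},u_{i,j_i+1}$ is adjacent to each of $u_{l,j_l},u_{l,j_l+1}$. Together with the rest of (f), this shows that $S_0\cup\{x_i:\xi_{i,j_i}=1\}$ is independent in the old diagram. Therefore
$$\lambda\sum_{i=1}^4\xi_{i,j_i}\le\alpha-w_0.$$

As $t$ ranges over its $M-4$ values, each $j_i$ takes all but three of the values $1,\dots,M-1$. Since $\alpha-w_0\ge0$, summing over $t$ gives
$$\lambda\sum\xi_{i,j}\le M(\alpha-w_0)+12\lambda.$$
Substituting into (8) yields $w(S)\le\alpha+(9+16/M)\lambda$. ∎

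### 5.2 Proof of Theorem 2

Fix $M\ge5$. Start from the diagram (5) with unit weights, and call its strand generation $0$. Refining all strands of generation $t$, one after another, produces generation $t+1$. Thus generation $t$ consists of $(M-2)^t$ disjoint strands of weight $M^{-t}$.

After $G$ rounds, Lemma 8 gives
$$W=4+\left(22-\tfrac{16}M\right)\Lambda,\qquad \alpha\le4+\left(9+\tfrac{16}M\right)\Lambda,\qquad\text{where }\ \Lambda=\sum_{t=0}^{G-1}\left(1-\tfrac2M\right)^t.$$
As $G\to\infty$ we have $\Lambda\to M/2$. By Lemma 7,
$$\gamma\ \ge\ 2-\frac{9M+24}{22M-8}.$$
Letting $M\to\infty$ gives $\gamma\ge2-\frac9{22}=\frac{35}{22}$. ∎
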